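\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{them}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theorembodyfont{\upshape}
\newtheorem{rmk}[prop]{Remark}
\newenvironment{pf}{\begin{trivlist}\item[]{\sc Proof.}}%
            {\nolinebreak $\Box$ \end{trivlist}}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\nn}{{\mathbb N}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\aA}{{\cal A}}
\newcommand{\eE}{{\cal E}}
\newcommand{\fF}{{\cal F}}
\newcommand{\kK}{{\cal K}}
\newcommand{\lL}{{\cal L}}
\newcommand{\sS}{{\cal S}}
\newcommand{\wW}{{\cal W}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\clif}{{\mathbb C}\ell}
\newcommand{\eps}{\varepsilon}

\title{Twisted Poincar\'e duality for non-compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

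\begin{document}
\sloppy
\maketitle

\begin{abstract}
We extend Poincar\'e duality in twisted equivariant $K$-theory from compact Lie groups to locally compact groups. For isometric actions it always holds in $E$-theory. In $KK$-theory it holds for $K$-amenable groups and, if all locally trivial bundles are allowed as twists, for no other exact group. For Dixmier-Douady twists we determine the almost connected Lie groups for which it holds.
\end{abstract}

\section*{Introduction}
Kasparov \cite{Kas88} proved that if a locally compact group $G$ acts isometrically on a compact manifold $M$, then $C(M)$ and the Clifford algebra $C_\tau(M)$ are dual in $KK_G$. The non-equivariant duality goes back to \cite{CS84}. Tu \cite{Tu} showed that $C_\aA(M)$ and $C_{\tau\otimes\aA^{op}}(M)$ are dual for every equivariant graded Dixmier-Douady (D-D) bundle $\aA$, provided that $G$ is a compact Lie group. He uses compactness to identify nearby fibres of $\aA$ equivariantly. Echterhoff, Emerson and Kim \cite{EEK} and Emerson and Meyer \cite{EM} allow other groups and other bundles, but take such an identification as a hypothesis (``feasibility'', ``strong local triviality''). It is verified in \cite{EEK} for smooth bundles, when $G$ is compact, or is discrete and acts properly. For proper actions see also \cite[Section~6]{Kas22}. When there is no group, Bunke \cite{Bun} has recently identified $E$-theory over a space with a category of sheaves, where Verdier duality is available.

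Nearby fibres need not be equivalent, even when $\zz^2$ acts trivially on a circle. In this paper we prove duality without identifying them. For isometric actions, we show that it holds in $E$-theory for every group and every $C_0(M)$-algebra. It holds in $KK$-theory for all locally trivial bundles if $G$ is $K$-amenable, and for exact groups the converse is true (Theorem~\ref{thm:main}). For D-D bundles we find an obstruction in the second cohomology of Kazhdan subgroups, and it is the only one for almost connected Lie groups (Theorem~\ref{thm:DD}). Thus Tu's theorem is true for $SL_n(\rr)$ and false for $Sp_4(\rr)$. Finally, the invariant metric can be dropped for groups with the Haagerup property, but not in general, even in $E$-theory (Theorem~\ref{thm:smooth}).

We use the tangent groupoid, as Debord and Lescure \cite{DL} do for singular spaces. The formal part of the proof resembles the reduction to the diagonal in six-functor formalisms \cite{Zav}. The passage to $KK$-theory adapts Skandalis' treatment of $K$-nuclearity \cite{Sk88}; see \cite{Mag,ElM} for related equivariant half-exactness theorems. The use of Kazhdan projections to separate $KK$-theory from $E$-theory comes from \cite{Sk91}.

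\section{Preliminaries}
Groups and spaces are locally compact and second countable. Lie groups may be discrete. Manifolds have no boundary, and actions on them are by diffeomorphisms and continuous in the $C^\infty$ topology. Unless stated otherwise, $C^*$-algebras are separable and $\zz/2\zz$-graded, and $\otimes$ is the graded maximal tensor product. We put $\hat H=\ell^2\oplus\ell^2$, graded in the usual way.

If $X$ is a $G$-space, an \emph{$X$-algebra} is a $C_0(X)$-algebra with a compatible action of $G$. These algebras are the objects of the symmetric monoidal category $KK_{X\rtimes G}$, with product $\otimes_X$. Equivariant maps give pull-back and forgetful functors \cite{Kas88,Leg,EM}. We write Kasparov products as compositions.

A bundle $\aA$ of $C^*$-algebras with an action of $G$ is called \emph{locally trivial} if it is so when the action is forgotten. Its algebra of $C_0$-sections is $C_\aA$. For graded D-D bundles we follow \cite[Section~2]{Tu}. If $G$ is a Lie group, a D-D bundle is \emph{smooth} if its class comes from a graded central extension of Lie groupoids.

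In the spirit of \cite{Hig}, we define $E_{X\rtimes G}$ as a category of fractions. It is obtained from $KK_{X\rtimes G}$ by inverting the surjective homomorphisms of $X$-algebras whose kernel is contractible as an $X$-algebra. Half-exact theories such as those of \cite{GHT,Pop} invert these maps, and every asymptotic morphism gives such a fraction, but only the definition will be used. Tensor products, pull-backs and forgetful functors are exact and preserve contractibility, so they descend to $E$. So does $B\mapsto K_0(B\rtimes G)$, for the full crossed product, since graded $K$-theory is half-exact \cite{vD}. The letter $\bK$ stands for either $KK$ or $E$.

We say that $A_2$ is a \emph{dual} of $A_1$ in $\bK_G$ if there is $\epsilon\in\bK_G(A_2\otimes A_1,\cc)$ such that
$$\bK_G(A,A_1\otimes B)\to\bK_G(A_2\otimes A,B),\qquad
\alpha\mapsto(\epsilon\otimes1)\circ(1\otimes\alpha)$$
is bijective for all $A$ and $B$. The preimage $\theta\in\bK_G(\cc,A_1\otimes A_2)$ of $1_{A_2}$ then satisfies
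\begin{equation}\label{eqn:zigzag}
(1\otimes\epsilon)\circ(\theta\otimes1)=1_{A_1}.
\end{equation}

A representation is \emph{tempered} if it is weakly contained in the regular one. The group $G$ is \emph{$K$-amenable} if $1\in KK_G(\cc,\cc)$ has a cycle whose representation is tempered \cite{JV}. We say that $G$ \emph{has $\gamma=1$} if some $Z$-algebra, with $Z$ a proper $G$-space, is $KK_G$-equivalent to $\cc$. Then $1$ is represented on a covariant representation of $C_0(Z)$, so $G$ is $K$-amenable. Groups with the Haagerup property, in particular amenable groups, have $\gamma=1$ \cite{HK}.

For Kazhdan groups we refer to \cite{BHV}. Such a group $T$ is compactly generated, and its continuous 1-cocycles in orthogonal representations are coboundaries (Delorme). Some probability density $m\in C_c(T)$ acts with norm $<1$ in every representation without invariant vectors. A projection $p\in C^*(T)$ acts in every representation as the projection onto the invariant vectors. Pairing with $[p]$ shows:
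\begin{equation}\label{eqn:kazhdan}
\mbox{every cycle for $1\in KK_T(\cc,\cc)$ has a non-zero invariant vector.}
\end{equation}
Group cohomology is computed with continuous cochains, which carry the topology of locally uniform convergence.

\section{Representations and twists}
This section collects the facts about groups that the duality theorems require.

\subsection{$K$-amenable groups}
\begin{lem}\label{lem:regular}
If $G$ is $K$-amenable, then $1\in KK_G(\cc,\cc)$ is represented by a cycle on $L^2(G)\otimes\hat H$.
\end{lem}

\begin{pf}
Put $\Lambda=L^2(G)\otimes\ell^2$. Call a bounded operator $S$ between two representations \emph{almost equivariant} if $g\mapsto g(S)-S$ is norm continuous with compact values. Take a tempered cycle for $1$. After adding a degenerate cycle, its even and odd parts are the same tempered representation $H$. It is then given by an almost equivariant operator $u$ on $H$ which is unitary modulo compact operators.

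By Voiculescu's theorem there are isometries $S_n:H\to\Lambda$ with $\|S_nf-fS_n\|\to0$ for all $f\in C^*(G)$. Hence $\|(g(S_n)-S_n)k\|\to0$, locally uniformly in $g$, for $k\in C^*(G)$, and therefore for $k\in\kK(H)$. An asymptotically invariant approximate unit \cite[1.4]{Kas88} provides positive $d_n\in\kK(H)$ such that $\sum d_n^2=1$ strongly and $\sum\|g(d_n)-d_n\|$ converges locally uniformly. Passing to a subsequence of $(S_n)$, we may assume the same of $\sum\|(g(S_n)-S_n)d_n\|$. Then
$$S=(S_nd_n)_n:H\to\Lambda\oplus\Lambda\oplus\cdots\cong\Lambda$$
is an almost equivariant isometry.

Put $u'=SuS^*+1-SS^*$. The rotations of $H\oplus\Lambda$ which turn $H$ into $SH$ are almost equivariant. Conjugation by them is an operator homotopy from $u\oplus1$ to $1\oplus u'$. So $u'$ also represents $1$.
\end{pf}

\subsection{Cocycles of Kazhdan groups}
Let $T$ be a Kazhdan group, $m$ as above, and $H$ an orthogonal representation of $T$. For a cochain $b:T\to H$ we write
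$$\partial b(g,h)=g\,b(h)-b(gh)+b(g),\qquad b(m)=\int b(g)m(g)\,dg.$$
We call $b$ \emph{normalized} if $b(m)$ is invariant. For discrete groups, compare the next lemma with \cite{BS}.

\begin{lem}\label{lem:closed}
The map $\partial$ is a homeomorphism from the normalized cochains onto the 2-coboundaries. In particular the 2-coboundaries form a closed subspace.
\end{lem}

\begin{pf}
Since $m-1$ is invertible on $(H^T)^\perp$, any cochain can be normalized by adding some $g\mapsto gv-v$. It remains to prove that if the $b_n$ are normalized and $\partial b_n\to0$, then $b_n\to0$.

Let $S$ be a compact symmetric generating neighbourhood of the identity. Every compact set lies in some $S^k$, so it suffices to show that $\sup_S\|b_n\|\to0$. If this fails, we pass to a subsequence and rescale so that $\sup_S\|b_n\|=1$. The $b_n$ are then uniformly bounded on each compact set. Integrating $\partial b_n(g,h)$ against $m(h)$ gives
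$$b_n(g)=\int b_n(h)\big(m(g^{-1}h)-m(h)\big)\,dh+o(1),$$
locally uniformly, and the integrals are equicontinuous in $g$.

So $b=(b_n)$ is a non-zero continuous cocycle with values in an ultrapower of $H$, and $b(m)$ is invariant. The representation on the closed span of $b(T)$ is continuous, because $g\,b(h)=b(gh)-b(g)$. By Delorme's theorem, $b(g)=gv-v$ with $v$ orthogonal to the invariant vectors. As $(m-1)v=b(m)$ is invariant, $v=0$. This is a contradiction.
\end{pf}

The following is a variant of Serre's theorem on central extensions.

\begin{lem}\label{lem:serre}
Let $W$ be a finite-dimensional orthogonal representation of $T$. Suppose that $[c]\in H^2(T,W)$ does not come from a proper invariant subspace. Then the corresponding extension $0\to W\to L\to T\to1$ is a Kazhdan group.
\end{lem}

\begin{pf}
The group $L$ is compactly generated. By Shalom's theorem \cite[Theorem~3.2.1]{BHV}, it suffices to show that each 1-cocycle $b$ in an irreducible unitary representation $H$ is a coboundary. By Schur's lemma, the spectral measure of $W$ on $H$ is carried by a sphere centred at $0$.

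Suppose that its radius is positive. Average the affine action given by $b$ over the unit ball of $W$. The result is a strict contraction which commutes with the affine action of $L$. Its fixed point is fixed by $L$, so $b$ is a coboundary.

Otherwise $W$ acts trivially, and $f=b|_W$ is $\rr$-linear and equivariant. If $\sigma:T\to L$ is the section defining $c$, then $f\circ c=\partial(b\circ\sigma)$. So the component of $c$ in $(\ker f)^\perp$ is a coboundary, and the hypothesis forces $f=0$. Then $b$ is a cocycle of $T$, hence a coboundary.
\end{pf}

\subsection{Twists near the diagonal}\label{subsec:diagonal}
For a closed subgroup $T$ of $G$, consider the condition
\begin{equation}\label{eqn:H}
\begin{array}{c}
\mbox{restriction $H^2(G,V)\to H^2(T,V)$ is zero for every}\\
\mbox{finite-dimensional orthogonal representation $V$ of $G$.}
\end{array}
\end{equation}
Let $G$ act isometrically on a compact manifold $M$. Let $U\subset M\times M$ be the set of pairs at distance $<r$, where $r$ is less than the injectivity radius. Let $p_0,p_1:U\to M$ be the projections.

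\begin{prop}\label{prop:transport}
Suppose that $T$ is a Kazhdan group satisfying (\ref{eqn:H}). Let $\aA$ be a $G$-equivariant graded D-D bundle, stabilized by $\kK(L^2(G)\otimes\hat H)$. Assume that $\aA$ is smooth, or that $T$ acts on $M$ through a finite group. Then $p_0^*\aA$ and $p_1^*\aA$ are $T$-equivariantly isomorphic.
\end{prop}

\begin{pf}
We use the cohomological description of the graded Brauer group \cite[Section~2.1]{Tu}, \cite{Tu06}. The class of $p_0^*\aA^{op}\otimes p_1^*\aA$ is trivial on the diagonal, which is an equivariant deformation retract of $U$. So its invariants in $H^1(U\rtimes G,\zz/2\zz)$ and $H^3(U\rtimes G,\zz)$ vanish. The sheaf of real functions is fine, so by the exponential sequence the class is given by $e^{i\omega}$ for a cocycle $\omega:G\times G\to C(U,\rr)$. We may take $\omega$ smooth if $\aA$ is. Since $L^2(G)$ is a multiple of $L^2(T)$, it suffices to show that $\omega|_T$ is a coboundary.

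Let $\bar T\subset\bar G$ be the closures of the images of $T$ and $G$ in the isometry group. They are compact Lie groups. Let $\wW\subset C(\bar T,\rr)$ be a Sobolev space of order $>\frac12\dim\bar T$, with a translation invariant Hilbert norm.

For $z\in U$, the formula $\omega(g,h)(kz)$, $k\in\bar G$, defines a cocycle of $G$ in $C(\bar G,\rr)$. Restricting $g,h$ to $T$ and $k$ to $\bar T$, we get a cocycle $\omega_z$ of $T$ in $\wW$. Under either assumption, it depends continuously on $z$.

Before restricting, convolve on the right in the variable $k$ with an approximate identity of representative functions of $\bar G$. This gives cocycles of $G$ in finite-dimensional representations. By (\ref{eqn:H}) their restrictions are coboundaries, and under either assumption these converge to $\omega_z$ in $\wW$. By Lemma~\ref{lem:closed}, $\omega_z=\partial b_z$ for a unique normalized $b_z$, which is continuous in $z$.

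Right translation by $k\in\bar T$ takes $\omega_z$ to $\omega_{kz}$, hence $b_z$ to $b_{kz}$. So the continuous cochain $b(g)(z)=b_z(g)(1)$ satisfies $b(g)(kz)=b_z(g)(k)$. It follows that $\partial b=\omega|_T$.
\end{pf}

\subsection{Example of Lie groups}
The subgroup constructed below is a form of the (T)-radical of \cite{Cor}.

\begin{lem}\label{lem:lie}
A Lie group $G$ with finitely many components has a closed normal Kazhdan subgroup $T$ such that $G/T$ is $K$-amenable and every finite-dimensional unitary representation of $T$ is trivial.
\end{lem}

\begin{pf}
In a Levi factor of $\mathfrak g$, let $\mathfrak s$ be the sum of the non-compact simple ideals not isomorphic to $\mathfrak{so}(n,1)$ or $\mathfrak{su}(n,1)$. Its simply connected group $S$ is a Kazhdan group \cite[Section~3.5]{BHV} with no non-trivial finite-dimensional unitary representation. The ideal $\mathfrak t$ generated by $\mathfrak s$ is characteristic. Let $T$ be the closure of the corresponding analytic subgroup.

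The non-zero weight spaces in $\mathfrak g$ of a maximal split abelian subalgebra of $\mathfrak s$ generate an ideal, which is $\mathfrak t$. By Mautner's lemma, an $S$-invariant vector in a unitary representation of $T$ is therefore $T$-invariant. So $T$ inherits both properties of $S$.

Modulo an amenable normal subgroup, $G/T$ is a finite extension of a product of groups $PSO_0(n,1)$ and $PSU(n,1)$. This quotient has the Haagerup property. Pull-back along a quotient map with amenable kernel preserves temperedness, so $G/T$ is $K$-amenable.
\end{pf}

\section{Poincar\'e duality}
\subsection{The Dirac class}\label{subsec:dirac}
Let $G$ act on a manifold $M$, not necessarily compact, and let $\Omega$ be the $M$-algebra $C_0(TM)$. We describe an $M$-algebra $P$ and a class $D\in KK_G(P,\cc)$ in two situations.

\medskip
\emph{Isometric actions.} Suppose that $G$ preserves a complete metric. Let $P=C_\tau$ be the algebra of sections of the Clifford bundle $\tau$, and let $D$ be the class of $d+d^*$ on $L^2(\Lambda^*M)$. Choose an invariant continuous function $r>0$ less than the injectivity radius. Then
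$$\psi(x,v)=\Big(x,\ \exp_x\frac{v}{\sqrt{1+|v|^2/r(x)^2}}\Big)$$
maps $TM$ homeomorphically onto an open neighbourhood $U$ of the diagonal. Together with parallel transport along geodesics, it gives an inclusion $j:\Omega\otimes_MP\to C_0(M)\otimes P$. Here and below, an algebra $C_0(M)\otimes B$ is an $M$-algebra through its first factor.

The fibrewise Bott element $\beta\in KK_{M\rtimes G}(C_0(M),\Omega\otimes_MP)$ is invertible \cite{Kas80,Leg}, and $j\circ\beta$ is Kasparov's local dual Dirac element. By \cite[Theorem~4.8]{Kas88},
\begin{equation}\label{eqn:kasparov}
(1\otimes D)\circ j\circ\beta=1\in KK_{M\rtimes G}(C_0(M),C_0(M)).
\end{equation}

\medskip
\emph{Groups with $\gamma=1$.} Here we assume no invariant metric, and put $P=C_0(TM)$. Let $Z$ be a proper $G$-space and $C$ a $Z$-algebra which is $KK_G$-equivalent to $\cc$. The bundle $Z\times M\to Z$ has an invariant family of complete metrics, so $j$ is defined over $Z$. Emerson and Meyer \cite[Section~7]{EM} prove (\ref{eqn:kasparov}) over $Z$. In their version $\beta$ is the invertible Thom class of $TM\otimes\cc$, and $D$ is replaced by the fibrewise Dolbeault class $D_Z\in KK_{Z\rtimes G}(C_0(Z)\otimes P,C_0(Z))$.

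Let $X$ be $M$ or a point. Tensoring with $C$ over $Z$ gives a functor
\begin{eqnarray*}
\Psi:KK_{(Z\times X)\rtimes G}(C_0(Z)\otimes R,C_0(Z)\otimes R')
&\to& KK_{X\rtimes G}(C\otimes R,C\otimes R')\\
&\cong& KK_{X\rtimes G}(R,R').
\end{eqnarray*}
It sends $1_{C_0(Z)}\otimes\alpha$ to $\alpha$ and commutes with tensoring by $C_0(M)$. We put $D=\Psi(D_Z)$.

\subsection{Constructions with the tangent groupoid}\label{subsec:tangent}
Let $N=TM\times\{0\}\sqcup M\times M\times(0,1]$ be the tangent groupoid of $M$. We use only the underlying $G$-space, its two projections $p_0,p_1:N\to M$, and the inversion $\iota$. The inversion exchanges $p_0$ and $p_1$ and is $-1$ on $TM$.

If $R$ is an $M$-algebra, let $N(R)$ be $p_1^*R$, regarded as an $M$-algebra through $p_0$. Restriction to $t=0$ and $t=1$ gives homomorphisms of $M$-algebras
$$e_0^R:N(R)\to\Omega\otimes_MR,\qquad e_1^R:N(R)\to C_0(M)\otimes R.$$
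Since $N(\cdot)$ is a pull-back followed by a forgetful functor, it is a functor on $\bK_{M\rtimes G}$. The maps $e_0$ and $e_1$ are natural, because a cycle over $N$ restricts to each closed invariant subset. The kernel of $e_0^R$ is $C_0((0,1])\otimes C_0(M)\otimes R$, which is contractible.

Suppose that $R$ comes from a locally trivial bundle. Choose a complete metric and an isomorphism $p_0^*R\cong p_1^*R$ over $U$, neither of them necessarily invariant. Composing with an automorphism of $p_0^*R$ pulled back from the diagonal, we may assume that the isomorphism is the identity on the diagonal. The map $(x,v,t)\mapsto(\psi(x,tv),t)$, extended by the identity at $t=0$, is an open embedding of $TM\times[0,1]$ in $N$. Taking sections constant in $t$, we get a $C_0(M)$-linear homomorphism
\begin{equation}\label{eqn:section}
s:\Omega\otimes_MR\to N(R),\qquad e_0^R\circ s=\mathrm{Id}.
\end{equation}
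It is equivariant for any subgroup which preserves the choices.

\begin{lem}\label{lem:fundamental}
In both situations of subsection~\ref{subsec:dirac}, $e_0^P$ and $(1\otimes D)\circ e_1^P$ are invertible in $KK_{M\rtimes G}$.
\end{lem}

\begin{pf}
In the isometric case, parallel transport gives a $G$-equivariant section (\ref{eqn:section}) with $e_1^P\circ s=j$. By split exactness, $e_0^P$ is invertible with inverse $s$. By (\ref{eqn:kasparov}), $(1\otimes D)\circ e_1^P\circ s=\beta^{-1}$. In the second case the same argument works over $Z$, and we apply $\Psi$.
\end{pf}

Thus there is an invertible $w\in KK_{M\rtimes G}(\Omega\otimes_MP,C_0(M))$ such that
\begin{equation}\label{eqn:w}
(1\otimes D)\circ e_1^P=w\circ e_0^P.
\end{equation}

\subsection{The duality maps}
Let $Q$ be an $M$-algebra and $B$ a $G$-algebra, and put $R=P\otimes_MQ$. Define
$$\mu:\bK_{M\rtimes G}(Q,C_0(M)\otimes B)\to\bK_G(P\otimes_MQ,B),\qquad
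\mu(\alpha)=(D\otimes1_B)\circ(1_P\otimes_M\alpha).$$
If $e_0^R$ has a right inverse $\sigma$ in $\bK_{M\rtimes G}$, we also put
$$\eta=e_1^R\circ\sigma\circ(w^{-1}\otimes_M1_Q)\in\bK_{M\rtimes G}(Q,C_0(M)\otimes R),$$
and define a map in the opposite direction by $\nu(\varphi)=(1\otimes\varphi)\circ\eta$.

Suppose that $M$ is compact and $\aA$ is a graded D-D bundle. Then
$$\bK_G(A,C_\aA\otimes B)\cong\bK_{M\rtimes G}(C(M)\otimes A,C_\aA\otimes B)
\cong\bK_{M\rtimes G}(C_{\aA^{op}}\otimes A,C(M)\otimes B).$$
The first isomorphism is the usual adjunction, which passes to $E$ because both functors do. The second is tensor product with $C_{\aA^{op}}$. So for $Q=C_{\aA^{op}}\otimes A$ the map $\mu$ becomes
$$\mu_\aA:\bK_G(A,C_\aA\otimes B)\to\bK_G((P\otimes_MC_{\aA^{op}})\otimes A,B).$$
It is induced by a pairing $\epsilon$, namely restriction to the diagonal, followed by Morita equivalence and by $D$. For $P=C_\tau$ and $\bK=KK$, it is the map of \cite{Tu}.

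\subsection{The main theorems}
\begin{them}\label{thm:main}
Let a locally compact group $G$ act isometrically on a complete Riemannian manifold $M$. Let $Q$ be an $M$-algebra and $B$ a $G$-algebra.
\begin{itemize}
\item[(a)] The map $\mu:E_{M\rtimes G}(Q,C_0(M)\otimes B)\to E_G(C_\tau\otimes_MQ,B)$ is bijective.
\item[(b)] Suppose that $Q$ comes from a locally trivial bundle, or from a continuous field of nuclear $C^*$-algebras. If $G$ is $K$-amenable or acts properly, then
$$\mu:KK_{M\rtimes G}(Q,C_0(M)\otimes B)\to KK_G(C_\tau\otimes_MQ,B)$$
is bijective.
\item[(c)] Conversely, let $G$ be exact and act trivially on $M=S^1$. If the map in (b) is onto for $B=\cc$ and all locally trivial bundles of nuclear $C^*$-algebras, then $G$ is $K$-amenable.
\end{itemize}
In particular, if $M$ is compact and $\aA$ is any equivariant graded D-D bundle, then
$$\bK_G(A,C_\aA\otimes B)\cong\bK_G(C_{\tau\otimes\aA^{op}}\otimes A,B)$$
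holds with $\bK=E$ for every $G$, and with $\bK=KK$ for every $K$-amenable $G$.
\end{them}

For D-D bundles alone, the duality in $KK$-theory holds for more groups.

\begin{them}\label{thm:DD}
Let $G$ be a Lie group with a closed normal Kazhdan subgroup $T$ such that $G/T$ is $K$-amenable. Let $M$ range over the compact manifolds with an isometric action of $G$, and $\aA$ over the smooth equivariant graded D-D bundles. The following are equivalent:
\begin{itemize}
\item[(i)] $\mu_\aA$ is bijective in $KK$-theory for all $M$, $\aA$, $A$ and $B$;
\item[(ii)] $C_\aA$ has a dual in $KK_G$ for all $M$ and $\aA$;
\item[(iii)] $H^2(G,V)\to H^2(T,V)$ is zero for every finite-dimensional orthogonal representation $V$ of $G$.
\end{itemize}
If $G$ has finitely many components, such a $T$ exists, and the equivalence also holds with $\aA$ ranging over all continuous D-D bundles.
\end{them}

\begin{cor}
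A connected semisimple Lie group with finite centre satisfies (i) if and only if none of its simple factors is of Hermitian type and of real rank at least $2$.
\end{cor}

\begin{pf}
Take $T$ as in Lemma~\ref{lem:lie}, so that $H^2(T,V)=H^2(T,\rr)\otimes V$. By van Est's theorem, the K\"ahler classes of the Hermitian factors of $T$ form a basis of $H^2(T,\rr)$, and each of them extends to $G$. The non-compact Hermitian factors of $G$ outside $T$ are those of type $\mathfrak{su}(n,1)$, which are those of rank one.
\end{pf}

\begin{them}\label{thm:smooth}
(a) Suppose that $G$ has $\gamma=1$, for instance that it has the Haagerup property. Then Theorem~\ref{thm:main}(b) holds for every action of $G$ on a manifold, with $C_0(TM)$ in place of $C_\tau$. If $M$ is compact, $C_0(TM)\otimes_MC_{\aA^{op}}$ is thus a dual of $C_\aA$ in $KK_G$ for every graded D-D bundle $\aA$.

(b) The group $\Gamma=\zz^3\rtimes SL_3(\zz)$ acts smoothly on $M=\rr P^3\times S^1$ in such a way that $C(M)$ has no dual in $E_\Gamma$, and none in $KK_\Gamma$.
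\end{them}

\begin{rmk}
Let $\zz^2$ act trivially on $S^1$, and twist by the cocycle $(g,h)\mapsto z^{g_1h_2}$ at the point $z$. The fibres have distinct classes in $H^2(\zz^2,S^1)$. So this bundle is not feasible in the sense of \cite{EEK}, even up to Morita equivalence. Theorem~\ref{thm:main}(b) applies to it.
\end{rmk}

\begin{rmk}
We do not know whether exactness is needed in Theorem~\ref{thm:main}(c), nor whether smoothness is needed in Theorem~\ref{thm:DD} when $T$ acts through an infinite group.
\end{rmk}

We first show that $\mu$ and $\nu$ are mutually inverse whenever $\sigma$ exists, and then construct $\sigma$. The negative statements are proved in Section~\ref{sec:counter}.

\subsection{Proof of $\nu\circ\mu=\mbox{Id}$}
Let $\alpha\in\bK_{M\rtimes G}(Q,C_0(M)\otimes B)$, and put $\alpha'=1_P\otimes_M\alpha\in\bK_{M\rtimes G}(R,P\otimes B)$. We have $e_i^{P\otimes B}=e_i^P\otimes1_B$. By naturality and (\ref{eqn:w}),
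\begin{eqnarray*}
(1\otimes\mu(\alpha))\circ e_1^R
&=&(1\otimes D\otimes1_B)\circ(e_1^P\otimes1_B)\circ N(\alpha')\\
&=&(w\otimes1_B)\circ(e_0^P\otimes1_B)\circ N(\alpha')\\
&=&(w\otimes1_B)\circ(1_\Omega\otimes_M\alpha')\circ e_0^R\\
&=&\alpha\circ(w\otimes_M1_Q)\circ e_0^R.
\end{eqnarray*}
Composing with $\sigma\circ(w^{-1}\otimes_M1_Q)$ gives $\nu(\mu(\alpha))=\alpha$.

\subsection{Proof of $\mu\circ\nu=\mbox{Id}$}
For $\varphi\in\bK_G(R,B)$ we have
$$\mu(\nu(\varphi))=(D\otimes1_B)\circ(1_P\otimes\varphi)\circ(1_P\otimes_M\eta)=\varphi\circ z,$$
where $z\in\bK_G(R,R)$ is given by
$$z=\big[(D\otimes1_R)\circ(1_P\otimes_Me_1^R)\big]\circ(1_P\otimes_M\sigma)\circ(1_P\otimes_Mw^{-1}\otimes_M1_Q).$$
The inversion $\iota$ and the graded flip give an isomorphism of $G$-algebras
$$P\otimes_MN(R)=p_0^*P\otimes_Np_1^*R\ \cong\ p_0^*R\otimes_Np_1^*P=R\otimes_MN(P).$$
It turns the bracket into $1_R\otimes_M((1\otimes D)\circ e_1^P)$. Up to an isomorphism of the targets, it turns $1_P\otimes_Me_0^R$ into $1_R\otimes_Me_0^P$. Both are invertible in $\bK_G$ by Lemma~\ref{lem:fundamental}. Hence the right inverse $1_P\otimes_M\sigma$ is invertible in $\bK_G$, and so is $z$. Thus $\mu\circ\nu$ is bijective. It is idempotent by the previous subsection, so it is the identity.

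\subsection{Existence of $\sigma$}
In $E$-theory, $e_0^R$ is invertible since its kernel is contractible. This proves Theorem~\ref{thm:main}(a). In $KK$-theory we use the following statement, which is proved in subsection~\ref{subsec:lift}. By a \emph{section} of a surjection we now mean an even, $C_0(M)$-linear, completely positive contractive right inverse.

\begin{prop}\label{prop:lift}
Let $q:A\to B$ be a surjection of $M$-algebras with contractible kernel. Suppose that $q$ has a $T$-equivariant section, where $T$ is a closed normal subgroup and $G/T$ is $K$-amenable. Then $q$ has a right inverse in $KK_{M\rtimes G}$.
\end{prop}

Let $Q$ be as in Theorem~\ref{thm:main}(b). Then $e_0^R$ has a section $s$, possibly not equivariant. In the locally trivial case it is (\ref{eqn:section}). In the other case $\Omega\otimes_MR$ is a nuclear continuous field, and a surjection of $C_0(M)$-algebras onto such a field has a $C_0(M)$-linear completely positive contractive right inverse \cite{KS,Bau}. We make it even by averaging over the grading.

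If $G$ is $K$-amenable, we apply Proposition~\ref{prop:lift} with $T=\{1\}$. If $G$ acts properly, let $c\geq0$ be a cut-off function on $M$, so that $\int_Gg(c)\,dg=1$. Then $b\mapsto\int_Gg\big(c\,s(g^{-1}b)\big)\,dg$ is an equivariant section, and we take $T=G$. This proves Theorems~\ref{thm:main}(b) and~\ref{thm:smooth}(a).

Next assume condition (iii) of Theorem~\ref{thm:DD}. We may stabilize $\aA$. Proposition~\ref{prop:transport} and parallel transport in $\tau$ give a $T$-equivariant section (\ref{eqn:section}) for $R=C_{\tau\otimes\aA^{op}}\otimes A$. So Proposition~\ref{prop:lift} gives (i), and (i) implies (ii) by definition. If $G$ has finitely many components, the subgroup $T$ of Lemma~\ref{lem:lie} acts trivially on $M$, and Proposition~\ref{prop:transport} needs no smoothness.

\subsection{Proof of Proposition~\ref{prop:lift}}\label{subsec:lift}
We first find a cycle for $1_B$ whose bimodule lifts to $A$. Then we lift its operator, and finally its class.

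\medskip
\emph{The bimodule.} Let $s$ be the section and $\fF=B\otimes_sA$ its Stinespring bimodule. It is graded, $T$-equivariant and $C_0(M)$-linear. Since $q\circ s=\mathrm{Id}$, we have $\fF\otimes_qB\cong B$. Consider the continuous maps $\xi:G\to\fF$ with compact support modulo $T$ such that $\xi(gt)=t^{-1}\xi(g)$ for $t\in T$. Put
$$\langle\xi,\xi'\rangle=\int_{G/T}g\langle\xi(g),\xi'(g)\rangle\,dg,\qquad
(b\xi a)(g)=g^{-1}(b)\,\xi(g)\,g^{-1}(a),$$
and let $G$ act by left translation. The completion is a $G$-equivariant $B$-$A$-bimodule over $M$, whose image under $q$ is $L^2(G/T)\otimes B$.

Tensor it with $\hat H$ and apply Lemma~\ref{lem:regular} to $G/T$. We obtain an equivariant $B$-$A$-bimodule $\eE$ and an operator $F_0$ on $\eE_0=\eE\otimes_qB$ such that $(\eE_0,F_0)$ represents $1_B$. After adding an oppositely graded copy of $\eE$ on which $B$ acts by zero, we may assume as usual that $F_0=F_0^*$ and $F_0^2=1$.

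\medskip
\emph{The operator.} The map $\lL(\eE)\to\lL(\eE_0)$ is onto; let $I$ be its kernel. It is also onto on $G$-continuous elements, as one sees by convolving with $C_c(G)$. So $F_0$ has an odd self-adjoint $G$-continuous lift $F'$. The operators $[F',b]$ and $b(g(F')-F')$, for $b\in B$ and $g\in G$, lie in $\kK(\eE)+I_0$ for some separable graded subalgebra $I_0\subset I$.

The ideal $I$ embeds in the multiplier algebra of $I\cap\kK(\eE)$, as the set of multipliers whose products with $\kK(\eE)$ lie in $I\cap\kK(\eE)$. In that multiplier algebra, apply Kasparov's technical theorem \cite[Theorem~1.4]{Kas88} to the images of $\kK(\eE)$ and $I_0$. It gives an even $G$-continuous $h\in\lL(\eE)$ with $0\le h\le1$ and $1-h\in I$, such that $hI_0$, $[h,b]$, $[h,F']$ and $g(h)-h$ lie in $\kK(\eE)$. So $F=hF'h$ is an odd self-adjoint $G$-continuous lift of $F_0$, and $[F,b]$ and $b(g(F)-F)$ are compact.

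\medskip
\emph{The class.} Let $J=\ker q$ and let $\eps$ be the generator of $\clif_1$. On $\eE\otimes\clif_1$, the operators $\eps$ and $F$ anticommute. Hence
$$V_t=\eps\cos(\pi tF)+\sin(\pi tF),\qquad0\le t\le1,$$
are odd self-adjoint unitaries. The operators $[V_t,b]$ and $b(g(V_t)-V_t)$ are compact. They vanish at $t=0$. At $t=1$ they vanish modulo $J$, since $V_1$ lifts $-\eps$. So $V$ defines an element of $KK_{M\rtimes G}(B,A'\otimes\clif_1)$, where
$$A'=\{a\in C([0,1],A)\ \vert\ a(0)=0,\ a(1)\in J\}.$$
Its image under $q':A'\to C_0((0,1),B)$ has operator $\eps\cos\pi t+F_0\sin\pi t$. This is the exterior product of $1_B$ with the Bott element.

A contraction of $J$ prolongs each $a\in A'$ by a path in $J$ from $a(1)$ to $0$. This gives a homomorphism of $M$-algebras $A'\to C_0((0,2),A)$. Its composition with $q$ is $q'$ followed by the homotopy equivalence $C_0((0,1),B)\subset C_0((0,2),B)$. By Bott periodicity, $1_B$ therefore lies in the image of $q_*:KK_{M\rtimes G}(B,A)\to KK_{M\rtimes G}(B,B)$. \hfill$\Box$

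\section{Obstructions to duality}\label{sec:counter}
\subsection{Proof of Theorem~\ref{thm:main}(c)}
Since $G$ is exact, it acts amenably on a compact metrizable space $X_0$ \cite{BCL}. It also acts amenably on the space $X$ of probability measures on $X_0\times[0,1]$, as one sees by integrating approximately equivariant maps $X_0\to\mathrm{Prob}(G)$. By Keller's theorem \cite{Kel}, $X$ is a Hilbert cube. Every homeomorphism of a Hilbert cube is isotopic to the identity \cite{Won}. So there is an isotopy $(h_r)_{0\le r\le1}$ of $X\times X$ from the identity to the flip.

Let $Y=X^{\nn}$. For $t=1/(k+r)$, with $k\ge1$ an integer and $0\le r\le1$, let $g\in G$ act on $Y$ by $h_r^{-1}(g\times1)h_r$ in the coordinates $k$ and $k+1$, and trivially in the others. For $t=0$ take the trivial action. This is a continuous family of actions.

Let $M$ be a circle of length $2$ with a base point $o$, and take for $t$ the distance to $o$. We get an action on $M\times Y$ which fixes $\{o\}\times Y$. The first component of $h_r(y_k,y_{k+1})$ defines an equivariant map $(M\setminus\{o\})\times Y\to X$.

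Put $Q=\clif_1\otimes C(M\times Y)$, so that $C_\tau\otimes_MQ=\clif_2\otimes C(M\times Y)$. An even minimal projection of $\clif_2$ gives a homomorphism $u:\cc\to C_\tau\otimes_MQ$. Evaluation at a fixed point gives $\varphi\in KK_G(C_\tau\otimes_MQ,\cc)$ with $\varphi\circ u=1$.

Suppose that $\varphi=\mu(\alpha)$, and represent $\alpha$ on a Hilbert $C(M)$-module $\eE$ with a unital action of $Q$. Then $\varphi$ is represented on $H=\eE\otimes_{C(M)}L^2(\Lambda^*M)$. As $\{o\}$ has measure zero, $C_0((M\setminus\{o\})\times Y)$ acts non-degenerately on $H$. So $H$ carries a unital covariant representation of $C(X)$, and by amenability of the action it is tempered. Since $1=\varphi\circ u$ is represented on a subrepresentation of $H$, the group $G$ is $K$-amenable. \hfill$\Box$

\subsection{End of the proof of Theorem~\ref{thm:DD}}
It remains to show that (ii) implies (iii). The argument works for any closed Kazhdan subgroup $T$. Let $\omega:G\times G\to V$ be a cocycle whose restriction to $T$ is not a coboundary. We may take $\omega$ smooth. Let $0\to V\to\tilde G\to G\to1$ be the corresponding extension.

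Let $M$ be the unit sphere of $V\oplus\rr$, with the fixed point $o=(0,1)$. For $x\in M$, let $\chi_x(v)=e^{i\langle v,x\rangle}$, and let $\sS_x\cong L^2(G)$ be the space of functions on $\tilde G$ which satisfy $\xi(v^{-1}g)=\chi_x(v)\xi(g)$ for $v\in V$ and are square integrable modulo $V$. Left translation makes $\sS$ a $\tilde G$-equivariant Hilbert bundle, and $V$ acts on $\sS_x$ by $\chi_x$. So $\aA=\kK(\sS)$ is a smooth $G$-equivariant D-D bundle, with cocycle $\chi_x(\omega(g,h))$. We show that $C_\aA$ has no dual.

Choose a minimal $T$-invariant subspace $W\subset V$ from which $[\omega|_T]$ comes. Then $W\neq0$, and $\tilde G$ contains an extension $L$ of $T$ by $W$. By Lemma~\ref{lem:serre}, $L$ is a Kazhdan group. The bundle $\sS$ defines an invertible class $[\sS]\in KK_L(C_\aA,C(M))$.

Suppose that $B$ is a dual of $C_\aA$ in $KK_G$, with $\theta$ and $\epsilon$ as in (\ref{eqn:zigzag}). Let $u:\cc\to C(M)$ be the unit, and put
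$$\theta'=([\sS]\otimes1)\circ\theta\in KK_L(\cc,C(M)\otimes B),\qquad
\epsilon'=\epsilon\circ\big(1\otimes([\sS]^{-1}\circ u)\big)\in KK_L(B,\cc).$$
By (\ref{eqn:zigzag}), $(1\otimes\epsilon')\circ\theta'=u$. By construction, $\theta'$ is represented on a continuous field $(\eE_x)_{x\in M}$ of Hilbert $B$-modules such that $W$ acts on $\eE_x$ by $\chi_x$. Represent $\epsilon'$ on a Hilbert space $H$. Evaluating at $o$, we see that $1\in KK_L(\cc,\cc)$ is represented on $\eE_o\otimes_BH$. By (\ref{eqn:kazhdan}), this space contains an $L$-invariant unit vector $\xi_o$.

The group $W$ acts trivially on $B$ and on $\eE_o$. So $H^W$ is invariant under $B$ and $L$, and the mean ergodic theorem gives $\xi_o\in\eE_o\otimes_BH^W$. The Hilbert spaces $\fF_x=\eE_x\otimes_BH^W$ form an $L$-equivariant continuous field, and $W$ acts on $\fF_x$ by $\chi_x$.

Extend $\xi_o$ to a continuous section $\xi$. The function $\langle\xi(x),(l\xi)(x)\rangle$ is continuous on $L\times M$ and equals $1$ at $x=o$. The balls centred at $o$ and the volume are invariant. So the normalized restrictions of $\xi$ to small balls are almost invariant vectors in $L^2(M,\fF)$. By property (T), this space has a non-zero invariant vector. But a $W$-invariant vector is supported on $M\cap W^\perp$, which has measure zero. This is a contradiction. \hfill$\Box$

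\begin{rmk}
In this example duality already fails for $A=B=\cc$: the map from $K^0_{G,\tau\otimes\aA^{op}}(M)$ to $K_0^{G,\aA}(M)=KK_G(C_\aA,\cc)$ misses the class of $\sS_o$. Indeed, the composition of that class with $[\sS]^{-1}\circ u$ is $1$. For a class in the image, the composition is represented on a space of $L^2$-sections on which $W$ acts by $\bar\chi_x$, so it is not $1$ by (\ref{eqn:kazhdan}). For $G=Sp_4(\rr)$ one can take $V=\rr$, and then $M$ is a circle with the trivial action.
\end{rmk}

\subsection{Proof of Theorem~\ref{thm:smooth}(b)}
The group $\Gamma$ is a Kazhdan group \cite{BHV}. Choose a smooth function $f:S^1\to\rr$ whose zeros are a sequence of distinct points $t_n$ and its limit $t_\infty\neq t_n$. Let $(k,g)\in\Gamma$ act by
$$(k,g)\cdot([v:s],t)=([gv+f(t)sk:s],t),\qquad v\in\rr^3,\ s\in\rr.$$
The points $y_n=([0:1],t_n)$, $n\le\infty$, are fixed. Let $Y$ be the set of these points. The formula $[v:f(t)s]$ defines an equivariant map from $M\setminus Y$ to $\rr P^3$, with the action $[gv+sk:s]$. The latter action has no invariant probability measure. Indeed, the translations force such a measure onto the plane $s=0$, and the elementary matrices then force it onto each line $v_i=0$ of that plane.

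Consider the non-separable algebra $A_\infty=\ell^\infty(\nn,C(M))$ and its ideal $J=\ell^\infty(\nn,C_0(M\setminus Y))$. Let $H$ be a covariant representation of $A_\infty$. Then $\overline{JH}$ carries a unital covariant representation of $C(\rr P^3)$, so it has no invariant vector. Hence the Kazhdan projection $p$ satisfies $Jp=0$ in $A_\infty\rtimes\Gamma$. Since $\Gamma$ acts trivially on $A_\infty/J$, it follows that $A_\infty$ preserves $pH$. So $p$ commutes with $A_\infty$.

Choose $a_n\in C(M)$ with $0\le a_n\le1$, equal to $1$ at $y_n$ and to $0$ on the rest of $Y$. Put $a=(a_n)$. Then $a^2-a\in J$, so $pa$ is a projection. Full crossed products commute with inductive limits, so $pa$ is already a projection in $A\rtimes\Gamma$ for some separable invariant unital subalgebra $A\subset A_\infty$. Let $\pi_n:A\to C(M)$ be the coordinate maps.

Suppose that $B$ is a dual of $C(M)$ in $\bK_\Gamma$. For $y\in Y$, let $\theta_y\in\bK_\Gamma(\cc,B)$ be the evaluation of $\theta$ at $y$, and put
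$$\kappa_y=(\theta_y\otimes1_A)_*[pa]\in K_0((B\otimes A)\rtimes\Gamma).$$
These are the evaluations of a single class in $K_0(C(Y)\otimes((B\otimes A)\rtimes\Gamma))$. By continuity of $K$-theory, $\kappa_{y_n}=\kappa_{y_\infty}$ for large $n$.

By (\ref{eqn:zigzag}), $\epsilon\circ(\theta_y\otimes1)$ is evaluation at $y$. So $\epsilon\circ(1\otimes\pi_n)$ sends $\kappa_y$ to $a_n(y)[p]\in K_0(C^*(\Gamma))$. Comparing $y=y_n$ with $y=y_\infty$ gives $[p]=0$. This is impossible, since $p$ has rank one in the trivial representation. \hfill$\Box$

\end{document}
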